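\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Line covers of arbitrary plane curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine asymptotically how many $\mathbb{F}_q$-lines are needed to cover the $\mathbb{F}_q$-points of any plane curve $C$ of fixed degree $d$, with no irreducibility or reflexivity hypothesis. The answer is $c(C)q$ with a power-saving error, where $c(C)$ is the value of a linear program built from the monodromy of $C$. The asymptotic formula persists for $d$ up to a constant multiple of $\log q/\log\log q$, and this range is optimal apart from the constant. For almost all curves of any degree, we show that the answer is asymptotic to $q/\min\{d,\log q/\log\log q\}$. The proofs combine the Chebotarev density theorem, linear programming duality, and theorems on covers of regular hypergraphs.
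\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\bP^2$ be a reduced curve of degree $d\geq2$ over a finite field $\Fq$ of characteristic $p$, and let $\cov(C)$ be the least number of $\Fq$-lines that cover $C(\Fq)$. Asgarli, Dassarma, Ghioca, MacLean, and Stokdyk \cite[Theorem~1.2]{ADGMS26} proved that
\begin{equation}\label{eq:source}
\cov(C)\leq\left(\frac1d+\varepsilon\right)q\qquad\text{for }q>M_{d,\varepsilon}
\end{equation}
when $C$ is geometrically irreducible and \emph{reflexive}, meaning that its Gauss map is separable. The constant $1/d$ is optimal, because a geometrically irreducible curve has $q+O(d^2\sqrt q)$ rational points \cite{AP96}. They also showed that \eqref{eq:source} can fail for reducible curves and for nonreflexive curves. This leaves the following question.

\begin{question}
How large is $\cov(C)$ for an arbitrary plane curve, and how quickly may $d$ grow with $q$?
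\end{question}

Call an $\Fq$-irreducible component of $C$ \emph{essential} if it is geometrically irreducible and is not a line. A component of degree $e$ that is not geometrically irreducible has at most $e^2/4$ rational points, by B\'ezout's theorem. Deleting the inessential components therefore changes $\cov(C)$ by at most $d^2$.

In Section~\ref{sec:monodromy} we attach to the union of the essential components a rational number $c(C)\in[1/d,1]$, the value of the finite linear program \eqref{eq:primal}. For each $d$ it takes only finitely many values. We put $c(C)=0$ if there is no essential component, and we write
\[
\Lambda=\frac{\log q}{\log\log q}.
\]
The main theorem applies to every plane curve.

\begin{theorem}\label{thm:main}
Let $C\subset\bP^2$ be a reduced curve of degree $d\geq2$ over $\Fq$.
\begin{enumerate}
\item[(a)] If $d\geq4$, then
\[
\cov(C)=c(C)\,q+O_d\bigl(q^{1-1/(d-1)}\bigr).
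\]
If $d\leq3$, the same holds with error $O(q^{1/2}\log^{3/2}q)$.
\item[(b)] There is an absolute constant $\kappa>0$ such that
\[
\cov(C)=(1+o(1))\,c(C)\,q+O(d^2)
\]
as $q\to\infty$, uniformly over all curves with $d\leq\kappa\Lambda$.
\end{enumerate}
\end{theorem}

The constant can often be written down. Let $G\subset\Gamma\subset S_d$ be the geometric and arithmetic monodromy groups of the intersection of $C$ with a generic line.

\begin{theorem}\label{thm:values}\hfill
\begin{enumerate}
\item[(a)] Suppose that $C$ has essential components and that all of them are reflexive; the latter is automatic if $p>d$. Then $c(C)=1/d_{\min}$, where $d_{\min}$ is the least degree of an essential component.
\item[(b)] Let $C$ be geometrically irreducible. If $G=S_d$, then $c(C)=1/d$. If $G=A_d$ and $d\geq6$, then $c(C)$ is $1/d$ when $\Gamma=A_d$ and $1/(d-2)$ when $\Gamma=S_d$.
\item[(c)] Let $C$ be smooth and $q$ odd. Then $c(C)=1/d$, unless $C$ is projectively equivalent over $\overline{\Fq}$ to a Hermitian curve $x^{e+1}+y^{e+1}+z^{e+1}=0$ with $e>1$ a power of $p$. In that case $c(C)=1/(1+|\bF_e\cap\Fq|)$.
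\end{enumerate}
\end{theorem}

Proposition~\ref{prop:criterion} gives a necessary and sufficient condition for $c(C)=1/d$ when $C$ is geometrically irreducible. It is not enough that many lines meet $C$ in $d$ rational points. Section~\ref{sec:examples} contains a geometrically irreducible curve of degree $13$ for which a positive proportion of all lines do so, and yet $c(C)=2/13$.

For the curves in \eqref{eq:source}, we can make the range of degrees explicit and continue beyond it.

\begin{theorem}\label{thm:large}
Let $C$ be geometrically irreducible with $G=S_d$; this includes the reflexive case. If $q\to\infty$ and $d=q^{o(1)}$, then
\[
\cov(C)\leq(1+o(1))\,q\,\max\left\{\frac1d,\ \frac{2\log d}{\log q}\right\}.
\]
In particular, $\cov(C)=(1+o(1))q/d$ for $d\leq\Lambda/2$. Moreover, \eqref{eq:source} holds with $M_{d,\varepsilon}=O_\varepsilon(d^{2/\varepsilon+B})$ for an absolute constant $B$.
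\end{theorem}

For a typical curve, we obtain the answer in every degree.

\begin{theorem}\label{thm:random}
Let $d=d(q)\geq2$ be arbitrary, and let $C$ be defined by a uniformly random ternary form of degree $d$ over $\Fq$. With probability tending to $1$ as $q\to\infty$,
\[
\cov(C)=(1+o(1))\frac{q}{\min\{d,\Lambda\}}.
\]
\end{theorem}

\begin{remark}\label{rem:sharp}
Take $q$ prime and $d=\lceil(1+\varepsilon)\Lambda\rceil$. The discriminant of a ternary form has degree $3(d-1)^2$, so a random curve is smooth with probability $1-O(d^2/q)$. It is then reflexive, since $p>d$. By Theorem~\ref{thm:random}, the formula $\cov(C)\sim q/d$ fails for almost all of these curves. The range in Theorem~\ref{thm:main}(b) is thus optimal up to a constant, and the range $d\leq\Lambda/2$ in Theorem~\ref{thm:large} is optimal up to a factor of $2$.

We do not close that factor. Nor do we obtain the error $O_d(\sqrt q)$ that one might hope for in Theorem~\ref{thm:main}(a). We prove it for the lower bound only, and we determine $\cov(C)$ exactly for one family of curves in each degree (Proposition~\ref{prop:exact}).
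\end{remark}

The proof of Theorem~\ref{thm:main} has three steps. We first sort the rational points of $C$ into finitely many types. The type of a point governs the distribution of Frobenius classes among the lines through it. A solution of the dual linear program then gives weights on the points with total at most $1$ on every line, including tangent lines, and this yields the lower bound. Finally, a solution of the primal program gives a fractional cover with small weights, which we round to a cover.

The strategy of combining Chebotarev's theorem on pencils with a hypergraph covering theorem comes from \cite{ADGMS26}, where all points have the same type. The group $G$ has been studied by Ballico and Hefez \cite{BH86}, Entin \cite{Ent21}, and Kadets \cite{Kad21}, among others. The monodromy of projections of the Hermitian curve is used by Korchm\'aros, Nagy, and Sz\H onyi \cite{KNS23}. Rounding fractional covers by the nibble method goes back to Kahn \cite{Kah96}, and we rely on the theorems of Alon, Kim, and Spencer \cite{AKS97} and of Alon, Bollob\'as, Kim, and Vu \cite{ABKV03}. The proofs of Theorems~\ref{thm:values}(c) and~\ref{thm:large} each quote one consequence of the classification of finite simple groups.

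\section{Monodromy and types of rational points}\label{sec:monodromy}

Put $k=\overline{\Fq}$. Implied constants without subscripts are absolute. In Sections~\ref{sec:monodromy}--\ref{sec:values} we assume that $C=C_1\cup\dots\cup C_s$, where $s\geq1$ and each $C_i$ is essential. Let $X_i$ be the normalization of $C_i$.

Let $U\subset(\bP^2)^\vee$ be the set of lines meeting $C$ in $d$ distinct points. Its complement is the zero set of a nonzero discriminant of degree $d(d-1)$. For $P\in C(k)$, let $U_P$ be the set of lines of $U$ through $P$, and call $P$ \emph{admissible} if $U_P\neq\varnothing$. Fewer than $d^2$ points are inadmissible. An admissible point $P$ is smooth, and $U_P$ omits fewer than $d^2$ lines through $P$.

Let $K$ be the function field of $(\bP^2)^\vee$ over $\Fq$. The generic line meets $C$ in a set $\Omega$ of $d$ points, whose coordinates generate a Galois extension $M/K$. Then $\Gamma=\operatorname{Gal}(M/K)$, and $G$ is the subgroup fixing the constant field of $M$. Let $\Phi\subset\Gamma$ be the coset of $G$ that acts on the constant field by $z\mapsto z^q$.

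The incidence surface $\{(P,L)\in X_i\times(\bP^2)^\vee:P\in L\}$ is a $\bP^1$-bundle over $X_i$, and it is finite over $(\bP^2)^\vee$. It is geometrically irreducible, so the sets $\Omega_i=\Omega\cap C_i$ are the orbits of both $G$ and $\Gamma$. Let $W$ be the normalization of $(\bP^2)^\vee$ in $M$, with its right action of $\Gamma$. For $\omega\in\Omega_i$, the quotient of $W$ by the stabilizer $\Gamma_\omega$ is this incidence surface. Hence $\omega$ defines a morphism $W\to X_i$, and $(g\omega)(w)=\omega(wg)$.

We need a third group. The coordinates of $\omega\in\Omega_i$ generate a copy $F_\omega\subset M$ of $\Fq(X_i)$. The fixed field of $\Gamma_\omega$ is $F_\omega(\lambda)$, where $\lambda$ is the slope of the generic line. Let $E_\omega$ be the algebraic closure of $F_\omega$ in $M$, and put
\[
H_\omega=\operatorname{Gal}\bigl(M/E_\omega(\lambda)\bigr).
\]
This is the geometric monodromy group of the projection of $C$ from the generic point of $C_i$. It is contained in $G_\omega$ and normal in $\Gamma_\omega$, and $E_\omega/F_\omega$ is Galois with group $\Gamma_\omega/H_\omega$. Let $Y_\omega\to X_i$ be the corresponding cover of smooth projective curves. Since $W$ is normal, $\omega$ factors through a $\Gamma_\omega$-equivariant morphism $W\to Y_\omega$.

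Let $P\in C_i(k)$ be admissible. As $W$ is \'etale over $U$, the part $W_P$ of the fiber $\omega^{-1}(P)$ lying over $U_P$ is an \'etale $\Gamma_\omega$-cover of $U_P$, and $Y_\omega\to X_i$ is unramified at $P$. The stabilizer $H_P$ of a geometric component of $W_P$ is the geometric monodromy group of the projection from $P$. That component maps to a single point of $Y_\omega$, so $H_P\subset H_\omega$.

A \emph{type} is an orbit of $\Gamma$, acting by conjugation, on the pairs $(\omega,gH_\omega)$ with $\omega\in\Omega$ and $g\in\Phi\cap\Gamma_\omega$. For a fixed $\omega\in\Omega_i$, the types belonging to $\Omega_i$ correspond to the conjugacy classes of $\Gamma_\omega/H_\omega$ in the image of $\Phi\cap\Gamma_\omega$. The \emph{type of an admissible point} $P\in C_i(\Fq)$, written $\theta(P)$, is its Frobenius class in the cover $Y_\omega\to X_i$.

For a type $\theta$ and $g\in\Phi$, set
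\[
n_\theta(g)=\bigl|\{\omega\in\Omega:g\omega=\omega,\ (\omega,gH_\omega)\in\theta\}\bigr|.
\]
Thus $n(g)=\sum_\theta n_\theta(g)$ is the number of fixed points of $g$. Write $\av f$ for the average of a function $f$ on $\Phi$. We define
\begin{equation}\label{eq:primal}
c(C)=\min\bigl\{\av x:\ x\colon\Phi\to\mathbb R_{\geq0},\ \av{xn_\theta}\geq\av{n_\theta}\text{ for every }\theta\bigr\}.
\end{equation}
By linear programming duality,
\begin{equation}\label{eq:dual}
c(C)=\max\Bigl\{\sum_\theta y_\theta\av{n_\theta}:\ y_\theta\geq0,\ \sum_\theta y_\theta n_\theta(g)\leq1\text{ for every }g\in\Phi\Bigr\}.
\end{equation}
The elements of a coset of a transitive permutation group have one fixed point on average, so $\av n=s$. Taking $x=1$ in \eqref{eq:primal} and $y_\theta=1/d$ in \eqref{eq:dual} gives $1/d\leq c(C)\leq1$.

The first lemma describes what happens over an arbitrary line, transverse or not.

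\begin{lemma}\label{lem:local}
Let $w\in W(k)$ lie over the line $L$, and let $I_w\subset G$ be its stabilizer. For a smooth point $P$ of $C$ on $L$, put $\Omega_P=\{\omega:\omega(w)=P\}$.
\begin{enumerate}
\item[(a)] The set $\Omega_P$ is an orbit of $I_w$. Its size is the intersection multiplicity of $L$ and $C$ at $P$.
\item[(b)] If $L$ is defined over $\Fq$, then $\Phi_w=\{g\in\Gamma:wg=\Fr(w)\}$ is a coset of $I_w$ contained in $\Phi$. If moreover $P$ is an admissible $\Fq$-point, then each $g\in\Phi_w$ preserves $\Omega_P$, and $(\omega,gH_\omega)\in\theta(P)$ whenever $g$ fixes $\omega\in\Omega_P$.
\item[(c)] If $w$ is a general point of an irreducible curve $T\subset W_k$ on which $\omega$ is nonconstant, then $I_w\cap\Gamma_\omega\subset H_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Say $P\in C_i$. The orbits of $I_w$ on $\Omega_i$ correspond to the points of the incidence surface $W/\Gamma_\omega$ over $L$. Exactly one of these points maps to $P$, because $P$ is smooth. The size follows from the identity of cycles $\sum_\omega\omega(w)=L\cdot C$, which holds over $U$ and hence everywhere.

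(b) The group $\Gamma$ is transitive on the points of $W(k)$ over $L$, so $\Phi_w$ is a coset of $I_w$. Its elements act on constants as Frobenius does. For $g\in\Phi_w$ we have $(g\omega)(w)=\Fr(\omega(w))$, so $g$ preserves $\Omega_P$. If $g$ fixes $\omega\in\Omega_P$, then $g$ agrees with Frobenius on the image of $w$ in $Y_\omega$. Thus $gH_\omega$ is a Frobenius element at $P$.

(c) An element of $I_w$ fixes $T$ pointwise, and $T$ maps onto a geometric component of $Y_\omega$. If the element lies in $\Gamma_\omega$, it therefore acts trivially on $E_\omega$.
\end{proof}

For $L\in U(\Fq)$, the set $\Phi_w$ consists of a single element, which is determined by $L$ up to conjugacy. If $f$ is a function on $\Phi$ invariant under conjugation by $\Gamma$, we write $f(L)$ for its value on that element. For example, $n(L)=|L\cap C(\Fq)|$.

Next we bound, explicitly in terms of $d$, the number of points at which the monodromy drops.

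\begin{lemma}\label{lem:exceptional}
Let $\omega\in\Omega_i$ and $1\leq j\leq d-1$. All but at most $d^{O(j)}$ points $P\in C_i(k)$ are admissible and have the property that $H_P$ and $H_\omega$ have the same orbits on ordered $j$-tuples of distinct elements of $\Omega\setminus\{\omega\}$.
\end{lemma}

\begin{proof}
Let $F(x,y)=0$ be an affine equation of $C$, and discard the points at infinity. Write
\[
\frac{F(x+u,y+\lambda u)-F(x,y)}{u}=a_0u^{d-1}+a_1u^{d-2}+\dots+a_{d-1}.
\]
Each $a_m$ has degree at most $d$ in $(x,y,\lambda)$, and $a_0$ is a nonzero polynomial in $\lambda$ alone. Let $v_1,\dots,v_{d-1}$ be the roots multiplied by $a_0$. They are the roots of a monic polynomial whose $m$-th coefficient $a_ma_0^{m-1}$ has degree at most $dm$. For general constants $\gamma_1,\dots,\gamma_j\in k$, form the resolvent
\[
R=\prod\bigl(t-\gamma_1v_{m_1}-\dots-\gamma_jv_{m_j}\bigr)\in k[x,y,\lambda,t],
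\]
where the product runs over the $j$-tuples of distinct indices. It is monic in $t$ and has total degree at most $d^{j+1}$.

Take $(x,y)$ to be the generic point of $C_i$. The roots of $R$ are then distinct, and the monic absolutely irreducible factors of $R\in k(X_i)[\lambda,t]$ correspond to the orbits of $H_\omega$ on $j$-tuples. There are at most $d^j$ such factors, so each factor $R_0$ is defined over a separable extension $E$ of $k(X_i)$ of degree at most $d^j$. Since $R_0$ and its cofactor are monic, Gauss's lemma shows that the common polar divisor in $E$ of the coefficients of $R_0$ is bounded by that of $R$. It lies over infinity and has degree at most $d^{O(j)}$.

We use Kaltofen's effective form of Noether's theorem \cite{Kal95}. For $\delta\geq2$, it provides integer polynomials of degree at most $12\delta^6$ in the coefficients of a bivariate polynomial of degree at most $\delta$. Over any field, they all vanish exactly when that polynomial has degree less than $\delta$ or is not absolutely irreducible. If $\deg R_0\geq2$, one of them takes a nonzero value at $R_0$. This value is a function in $E$ with at most $d^{O(j)}$ poles, and hence at most $d^{O(j)}$ zeros. Factors of degree one remain irreducible at every affine point.

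Thus, outside a set of $d^{O(j)}$ points $P$, every factor remains irreducible under specialization to $P$. For admissible such $P$, each orbit of $H_P$ contributes a nonconstant factor of the specialized resolvent. So $H_P$ has no more orbits than $H_\omega$, and the inclusion $H_P\subset H_\omega$ finishes the proof.
\end{proof}

We also need a genus bound that allows wild ramification. Consider extensions of $k(\lambda)$, each of degree at most $d$ and genus at most $d^2/2$. If $g_j$ is the genus of the compositum of the first $j$ of them, Castelnuovo's inequality \cite[Theorem~3.11.3]{Sti09} gives $g_j\leq dg_{j-1}+d^{j+1}/2+d^j$. By induction,
\begin{equation}\label{eq:genus}
g_j\leq jd^{j+1}.
\end{equation}
In particular, the geometric components of $W_P$ have genus at most $d^{d+2}$. The same holds for the components of the preimage in $W$ of a general pencil. These dominate the geometric components of $Y_\omega$, which therefore obey the same bound.

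The following form of Chebotarev's theorem results from applying the Hasse--Weil bound to the twists of a cover; see \cite{Kos17}.

\begin{theorem}[Chebotarev density theorem]\label{thm:chebotarev}
Let $Z\to Z_0$ be a Galois cover of irreducible smooth projective curves over $\Fq$, with $Z_0$ geometrically irreducible. Suppose that the geometric components of $Z$ have genus $\gamma$. Let $\Psi$ be the coset of the Galois group that induces Frobenius on constants, and let $S\subset Z_0(k)$ be a finite set containing the branch points. For every class function $f$ with $|f|\leq1$,
\[
\sum_{z\in Z_0(\Fq)\setminus S}f(\Fr_z)=\frac{q}{|\Psi|}\sum_{g\in\Psi}f(g)+O\bigl(\gamma\sqrt q+|S|+1\bigr).
\]
\end{theorem}

We can now count the points of each type and the lines through them.

\begin{proposition}\label{prop:count}
There is a set $V$ of admissible $\Fq$-points, with $|C(\Fq)\setminus V|\leq d^{O(d)}$, for which the following estimates hold with errors of absolute value at most $d^{O(d)}\sqrt q$.
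\begin{enumerate}
\item[(a)] The number of points of $V$ of type $\theta$ is $\av{n_\theta}q$.
\item[(b)] If $P\in V$ has type $\theta$, and $f$ is a conjugation-invariant function on $\Phi$ with $|f|\leq1$, then the sum of $f(L)$ over $L\in U_P(\Fq)$ is $q\av{fn_\theta}/\av{n_\theta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ consist of the admissible points $P\in C_i(\Fq)$, for all $i$, such that $H_P=H_\omega$ with $\omega\in\Omega_i$. Both groups act freely on the orderings of $\Omega\setminus\{\omega\}$, so Lemma~\ref{lem:exceptional} with $j=d-1$ bounds the complement of $V$.

Let $\theta$ belong to $\Omega_i$, and fix $\omega\in\Omega_i$. Since $|\Phi\cap\Gamma_\omega|=|\Phi|/|\Omega_i|$, the number $\av{n_\theta}$ is the proportion of $g\in\Phi\cap\Gamma_\omega$ with $(\omega,gH_\omega)\in\theta$. Theorem~\ref{thm:chebotarev}, applied to $Y_\omega\to X_i$, gives (a).

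For (b), apply Theorem~\ref{thm:chebotarev} to the smooth completion of an $\Fq$-component of $W_P\to U_P$. Its geometric group is $H_\omega$, and its Frobenius coset is a coset $gH_\omega$ with $(\omega,gH_\omega)\in\theta$. The main term is $q$ times the average of $f$ on $gH_\omega$. The pairs $(\omega',g')$ counted by $\sum_{g'}n_\theta(g')$ form a disjoint union of conjugates of $\{\omega\}\times gH_\omega$, so this average equals $\av{fn_\theta}/\av{n_\theta}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

As explained in the introduction, we may delete the inessential components. Let $V$ be as in Proposition~\ref{prop:count}. Note that there are at most $d\cdot d!$ types.

We start with the lower bound. Let $(y_\theta)$ be optimal in \eqref{eq:dual}; its entries are at most $1$. Let $L$ be any $\Fq$-line, and choose $w\in W(k)$ over it. For $P\in L\cap V$, Lemma~\ref{lem:local} shows that $\Phi_w$ acts on $\Omega_P$ as a coset of a transitive group. Its elements therefore have one fixed point in $\Omega_P$ on average, and each such fixed point is counted by $n_{\theta(P)}$. The sets $\Omega_P$ are disjoint, so
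\[
\sum_{P\in L\cap V}y_{\theta(P)}\leq\frac1{|\Phi_w|}\sum_{g\in\Phi_w}\sum_\theta y_\theta n_\theta(g)\leq1.
\]
Summing over the lines of a cover and using Proposition~\ref{prop:count}(a), we obtain
\begin{equation}\label{eq:lower}
\cov(C)\geq\sum_{P\in V}y_{\theta(P)}\geq c(C)q-d^{O(d)}\sqrt q.
\end{equation}

For the upper bound we need two theorems on hypergraphs. A hypergraph is \emph{simple} if any two edges share at most one vertex. Let $\rho(r,D)$ be the least number such that the vertices of every simple $r$-uniform $D$-regular hypergraph on $N$ vertices can be covered by at most $\rho(r,D)N/r$ edges.

\begin{theorem}\label{thm:nibble}\hfill
\begin{enumerate}
\item[(a)] \textup{(Alon--Kim--Spencer \cite{AKS97})} For fixed $r\geq4$, we have $\rho(r,D)=1+O_r(D^{-1/(r-1)})$. Also, $\rho(3,D)=1+O(D^{-1/2}\log^{3/2}D)$.
\item[(b)] \textup{(Alon--Bollob\'as--Kim--Vu \cite{ABKV03})} If $D\to\infty$ and $2\leq r=o(\log D)$, then $\rho(r,D)=1+o(1)$.
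\end{enumerate}
\end{theorem}

Part (a) is stated in \cite{AKS97} for matchings; the form above follows by adding one edge for each unmatched vertex. The next lemma lets us apply these results to weighted families of lines that are neither uniform nor regular. We write $t_+=\max\{t,0\}$.

\begin{lemma}\label{lem:round}
Let $V\subset\bP^2(\Fq)$, and let $r\geq2$ and $D\geq1$ be integers. For each $\Fq$-line $L$ and each $e\subset L\cap V$ with $|e|\leq r$, let $\xi(L,e)\geq0$ be a weight. Suppose that $\sum_e\xi(L,e)\leq1/D$ for every $L$. Put
\[
\xi(P)=\sum_L\sum_{e\ni P}\xi(L,e),\qquad
\tau=\sum_{L,e}\xi(L,e)+\sum_{P\in V}\bigl(1-\xi(P)\bigr)_++\frac{|V|}{\sqrt D}.
\]
Then $V$ can be covered by at most $\rho(r,D)\tau$ lines defined over $\Fq$.
\end{lemma}

\begin{proof}
Independently for each line $L$, choose at most one set $e$, taking $e$ with probability $D\xi(L,e)$. The number $\deg P$ of chosen sets containing $P$ is a sum of independent indicators with mean $D\xi(P)$. If $\xi(P)\leq1$, its variance is at most $D$, so
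\[
\bE\,(D-\deg P)_+\leq D\bigl(1-\xi(P)\bigr)_++\sqrt D.
\]
If $\xi(P)>1$, the same inequality follows by lowering the probabilities until the mean is $D$. Hence, for some outcome, the number $m$ of chosen sets plus $\sum_P(D-\deg P)_+$ is at most $D\tau$.

Fix such an outcome. Delete each point of degree greater than $D$ from enough sets to bring its degree to $D$. For each point $P$ of smaller degree, add $D-\deg P$ copies of $\{P\}$. We now have $m'\leq D\tau$ sets, counted with multiplicity, and each point of $V$ lies in exactly $D$ of them. Each set is contained in an $\Fq$-line, and any two share at most one point.

Enlarge each set $e$ to size $r$ with new vertices $(e,1),\dots,(e,r-|e|)$ of its own. Take disjoint copies of this hypergraph indexed by $\{1,\dots,D\}^r$. Identify the copies of $(e,j)$ whose indices agree outside the $j$-th coordinate. The result is $r$-uniform and $D$-regular. It is also simple: edges in different copies meet only if they come from the same $e$ and their indices differ in just one coordinate $j$, and then they share at most the vertex coming from $(e,j)$.

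This hypergraph has $m'D^r$ edges and $rm'D^{r-1}$ vertices, so it has a cover by at most $\rho(r,D)m'D^{r-1}$ edges. One of the $D^r$ copies contains at most $\rho(r,D)m'/D\leq\rho(r,D)\tau$ of those edges. They cover its copy of $V$, and the corresponding lines cover $V$.
\end{proof}

Let $x$ be optimal in \eqref{eq:primal}. By averaging, we may take $x$ to be conjugation-invariant. By optimality, it vanishes wherever $n$ does. Since $\av x\leq1$, we have $x\leq d!$. We may assume that $q\geq d!$. Apply Lemma~\ref{lem:round} with $r=\max\{d,3\}$, $D=\lfloor q/d!\rfloor$, and
\[
\xi(L,L\cap V)=\frac{x(L)}{q}\qquad\text{for }L\in U(\Fq),
\]
all other weights being zero.

Proposition~\ref{prop:count}(b) and the constraints in \eqref{eq:primal} give $\xi(P)\geq1-d^{O(d)}q^{-1/2}$ for every $P\in V$. To estimate the total weight, let $f=x/n$, with $f=0$ where $n=0$. Both parts of Proposition~\ref{prop:count} then give
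\[
\sum_{L\in U(\Fq)}x(L)=\sum_{P\in C(\Fq)}\ \sum_{L\in U_P(\Fq)}f(L)
\leq q^2\sum_\theta\av{fn_\theta}+d^{O(d)}q^{3/2}.
\]
Here $\sum_\theta\av{fn_\theta}=\av x=c(C)$. Since $|V|\leq d(q+1)$, we conclude that
\begin{equation}\label{eq:upper}
\cov(C)\leq\rho(r,D)\bigl(c(C)q+d^{O(d)}\sqrt q\bigr)+d^{O(d)},
\end{equation}
where the last term accounts for the points outside $V$.

For fixed $d$, the bounds \eqref{eq:lower} and \eqref{eq:upper}, together with Theorem~\ref{thm:nibble}(a), prove part (a). If $d\leq\kappa\Lambda$, then $d^d\leq q^\kappa$ for large $q$. For small enough $\kappa$, the terms $d^{O(d)}\sqrt q$ are thus $o(q/d)$, and $r=o(\log D)$. Since $c(C)\geq1/d$, Theorem~\ref{thm:nibble}(b) proves part (b). \qed

\begin{remark}
For fixed $d$, the hypergraph built in Lemma~\ref{lem:round} has $D^{O_d(1)}$ vertices. The theorem of Kang, K\"uhn, Methuku, and Osthus \cite[Theorem~1.4]{KKMO20} can therefore replace Theorem~\ref{thm:nibble}(a). For $d\geq4$, this lowers the exponent in Theorem~\ref{thm:main}(a) by a positive amount of order $d^{-3}$.
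\end{remark}

\section{Proof of Theorem~\ref{thm:values}}\label{sec:values}

We first solve the linear program when there is only one type, and identify exactly when its value is $1/d$.

\begin{proposition}\label{prop:criterion}
Let $C$ be geometrically irreducible, and let $\omega\in\Omega$.
\begin{enumerate}
\item[(a)] If $H_\omega=G_\omega$, then $c(C)=1/\max_{g\in\Phi}n(g)$.
\item[(b)] We have $c(C)=1/d$ if and only if $H_\omega=\Gamma_\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a), there is a single type $\theta$, with $n_\theta=n$ and $\av n=1$. The claim follows from \eqref{eq:dual}.

If $H_\omega=\Gamma_\omega$, then $G_\omega=\Gamma_\omega$ and so $G=\Gamma$. Thus $\Phi$ contains the identity, and (a) gives $c(C)=1/d$. Conversely, suppose that $c(C)=1/d$, and let $x$ be optimal. Then $1=d\av x\geq\av{xn}\geq\av n=1$, so $x$ is supported on the identity. In particular, $\Phi=G=\Gamma$. The constraints force $n_\theta(1)>0$ for every type, so the orbit of $(\omega,H_\omega)$ is the only type. Hence $H_\omega=\Gamma_\omega$.
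\end{proof}

The projection of $C_i$ from its generic point is a geometrically irreducible cover. Therefore $H_\omega$ is transitive on $\Omega_i\setminus\{\omega\}$ for $\omega\in\Omega_i$, and $G$ is doubly transitive on each $\Omega_i$.

\begin{proof}[Proof of Theorem~\ref{thm:values}(a)]
A nonreflexive curve other than a line has degree at least $p$ \cite{Hef89}, which explains the statement about $p>d$. Assume that every $C_i$ is reflexive. By biduality, the dual curves $C_i^\vee$ are distinct and none is a line. So a general tangent to $C_i$ avoids the singular points of $C$, has one contact of order two, and is transverse to $C$ elsewhere.

Let $T\subset W_k$ be an irreducible curve over $C_i^\vee$. By Lemma~\ref{lem:local}(a), the stabilizer of its general point is generated by a transposition $\sigma_T$ of two points of $\Omega_i$. By double transitivity, every transposition of $\Omega_i$ arises from some such $T$. As in \cite{Ent21}, it follows that $G=\Gamma=\prod_i\operatorname{Sym}(\Omega_i)$.

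No $\omega$ is constant on $T$, since otherwise $C_i^\vee$ would be a line. Lemma~\ref{lem:local}(c) now shows that $H_\omega$ contains every transposition in $\Gamma_\omega$, so $H_\omega=\Gamma_\omega$. There is thus one type $\theta_i$ for each component, with $\av{n_{\theta_i}}=1$ and $n_{\theta_i}\leq\deg C_i$. The constraints in \eqref{eq:primal} force $\av x\geq1/d_{\min}$, and a function supported on the identity attains this value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}(b)]
By Proposition~\ref{prop:criterion}(a), it suffices to prove $H_\alpha=G_\alpha$ for $\alpha\in\Omega$. Indeed, $\Phi$ contains the identity if $\Gamma=G$, and otherwise it consists of all odd permutations. If $G=A_d$ with $d\geq6$, then $H_\alpha$ is a nontrivial normal subgroup of the simple group $A_{d-1}$, and we are done. The case $d=2$ is trivial.

Let $G=S_d$ with $d\geq3$, choose $\beta\neq\alpha$, and work over $k$. Two points determine a line, so the fixed field of $G_\alpha\cap G_\beta$ in $kM$ is $k(C\times C)$. The field $kE_\alpha E_\beta$ is the function field of a product of two irreducible Galois covers of $X_1$. The map
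\[
G_\alpha\cap G_\beta\longrightarrow G_\alpha/H_\alpha\times G_\beta/H_\beta
\]
is therefore surjective. If $H_\alpha$ consisted of even permutations, then so would its conjugate $H_\beta$, and the sign would descend nontrivially to both factors. Surjectivity would produce a permutation that is both even and odd. Hence $H_\alpha$ is a normal subgroup of $S_{d-1}$ containing an odd permutation, so it equals $S_{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}(c)]
By (a), we may assume that $C$ is nonreflexive. The contact order $e$ of a general tangent is then a power of $p$. For a smooth plane curve in odd characteristic, $e$ divides $d-1$, and $d=e+1$ only for the Hermitian curve \cite{Par86,Hom87,Hef89}. In particular $d\geq4$, so $C$ is not strange and has genus at least two. A general tangent to such a curve is tangent at only one point \cite{Kaj89,KP91}.

By \cite[Lemma~3.4]{Kad21} and its proof, the group $I_w$ over a general tangent contains $\operatorname{AGL}_1(e)$, acting naturally on $e$ points and fixing the others. So $G$ contains an $(e-1)$-cycle, which is an odd permutation. If $d>e+1$, this cycle fixes at least three points. A primitive group containing a cycle with at least three fixed points contains the alternating group \cite{Jon14}. Hence $G=S_d$, and (b) applies.

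Now let $C$ be Hermitian. Its generic line section is given by a separable binary form spanned by $u^{e+1},u^ev,uv^e,v^{e+1}$. By Lang's theorem, such a form is equivalent to $u^ev-uv^e$ over an algebraic closure. We may thus identify $\Omega$ with $\bP^1(\bF_e)$, preserving cross-ratios. These cross-ratios are constants, so $G$ fixes them and $\Phi$ raises them to the $q$-th power.

It follows that $G=\operatorname{PGL}_2(e)$ and that $I_w=\operatorname{AGL}_1(e)$ is a full point stabilizer $G_\omega$. Lemma~\ref{lem:local}(c) gives $H_\omega=G_\omega$. The coset $\Phi$ consists of all semilinear maps with field automorphism $z\mapsto z^q$. Those that fix three points are conjugate to $z\mapsto z^q$, which has $1+|\bF_e\cap\Fq|$ fixed points. Proposition~\ref{prop:criterion}(a) completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:large} and~\ref{thm:random}}\label{sec:large}

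When $d$ is large, we use lines containing at least $r$ rational points, for a suitable $r\leq d$.

\begin{proposition}\label{prop:rich}
There is an absolute constant $B_0$ such that, for every $\varepsilon>0$, there is a constant $K_\varepsilon$ with the following property. Let $C$ be geometrically irreducible of degree $d\geq9$, with $G\supset A_d$. If $2\leq r\leq d-2$ and $q\geq K_\varepsilon^{\,r}d^{2r+B_0}$, then $\cov(C)\leq(1+\varepsilon)q/r$.
\end{proposition}

\begin{proof}
The proof of Theorem~\ref{thm:values}(b) shows that $H_\omega\supset A_{d-1}$. By Lemma~\ref{lem:exceptional} with $j=6$, the group $H_P$ is $6$-transitive outside a set of $d^{O(1)}$ points $P$. A finite $6$-transitive group contains the alternating group \cite{Cam99}, so $H_P$ is then $(r-1)$-transitive.

For $P\in C(\Fq)$, let $Z_P$ be the curve of tuples $(L,Q_1,\dots,Q_{r-1})$, where $L\in U_P$ and the $Q_j$ are distinct points of $(L\cap C)\setminus\{P\}$. Outside the exceptional set, $Z_P$ is geometrically irreducible. It has genus at most $rd^r$ by \eqref{eq:genus}, and at most $d^{r+1}$ punctures. The Hasse--Weil bound gives
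\[
|Z_P(\Fq)|=q+O(d^{r+1}\sqrt q).
\]
For the exceptional points we use $|Z_P(\Fq)|\leq d^{r-1}(q+1)$.

Apply Lemma~\ref{lem:round} with $V=C(\Fq)$ and $D=\lfloor q/d^r\rfloor$. For each $L\in U(\Fq)$, give every $r$-element subset of $L\cap V$ the weight $(r-1)!/q$. Each line carries weight at most $d^r/q$. We have $\xi(P)=|Z_P(\Fq)|/q$, and the total weight is $\frac1r\sum_P\xi(P)$. Since $|V|=q+O(d^2\sqrt q)$, it follows that
\[
\tau\leq\frac qr+d^{r+O(1)}\sqrt q.
\]
If $B_0$ is large enough, the last term is at most $q/(K_\varepsilon d)$. Also $\log D\geq r\log K_\varepsilon$. The claim follows from Theorem~\ref{thm:nibble}(b) once $K_\varepsilon$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Bounded degrees are handled by Theorems~\ref{thm:main}(a) and~\ref{thm:values}(b). By passing to subsequences, we may therefore assume that $d\to\infty$. Fix $0<\varepsilon<1$ and put
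\[
r=\min\left\{d-2,\ \left\lfloor\frac{(1-\varepsilon)\log q}{2\log d}\right\rfloor\right\}.
\]
Then $r\to\infty$ and $K_\varepsilon^{\,r}d^{2r+B_0}\leq q^{1-\varepsilon+o(1)}$, so Proposition~\ref{prop:rich} applies. Letting $\varepsilon\to0$ gives the displayed bound. If $d\leq\Lambda/2$, then $2\log d/\log q\leq1/d$, and the lower bound $|C(\Fq)|/d$ matches.

For the last assertion, take $r=\lceil1/\varepsilon\rceil+1$, so that $(1+\varepsilon)/r\leq\varepsilon$. Proposition~\ref{prop:rich} applies when $d\geq\max\{9,r+2\}$. The remaining degrees are bounded in terms of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Put $V=C(\Fq)$ and $j_L=|L\cap V|$. The values of the random form at any $d+1$ points are independent and uniform. By Chebyshev's inequality, $|V|=(1+o(1))q$ with probability $1-o(1)$. Moreover,
\[
\sigma_i:=\bE\binom{j_L}{i}=\binom{q+1}{i}q^{-i}\qquad\text{for }i\leq d+1.
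\]
Fix $0<\varepsilon<1$.

We first prove the lower bound. If $j_L>d$, the form vanishes identically on $L$. The probability that this happens for some $L$ is at most $(q^2+q+1)q^{-d-1}=o(1)$. Next, suppose that $d\geq t:=\lceil(1+\varepsilon)\Lambda\rceil$. The expected number of points of $V$ on lines with $j_L\geq t$ is at most
\[
(q^2+q+1)\,t\sigma_t=O\bigl(q^2/(t-1)!\bigr)=o(q).
\]
Each remaining line covers fewer than $t$ points. Whether or not $d\geq t$, we conclude that $\cov(C)\geq(1-o(1))q/\min\{d,t\}$ with probability $1-o(1)$.

For the upper bound, let $r=\min\{d,\lfloor(1-\varepsilon)\Lambda\rfloor\}$, and let $\pi$ be the probability that $j_L\geq r$. Bonferroni's inequality gives
\[
\pi\geq\sigma_r-r\sigma_{r+1}\geq\frac{\sigma_r}{r+1}\geq q^{-1+\varepsilon-o(1)}.
\]
Put $\mu=rq\pi$ and $D=\lfloor\mu\rfloor$. On each line with $j_L\geq r$, spread the weight $1/\mu$ evenly over the $r$-element subsets of $L\cap V$. For $P\in V$ we then have $\xi(P)=\mu^{-1}\sum_{L\ni P}\eta_L$, where $\eta_L=r/j_L$ if $j_L\geq r$, and $\eta_L=0$ otherwise.

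Condition on $P\in V$. Summing over the $q+1$ points of $L$ and using symmetry shows that $\eta_L$ has conditional mean $rq\pi/(q+1)$. The restrictions of the form to two lines through $P$ are conditionally independent, because any two binary forms vanishing at $P$ extend to a common ternary form. Since $0\leq\eta_L\leq1$, the variable $\xi(P)$ has conditional mean $1$ and variance at most $1/\mu$. Therefore
\[
\bE\sum_{P\in V}|\xi(P)-1|=O(q/\sqrt\mu)=o(q/r).
\]
The total weight is $\frac1r\sum_P\xi(P)$, so $\tau=(1+o(1))q/r$ with probability $1-o(1)$. Finally $r=o(\log D)$, and Lemma~\ref{lem:round} with Theorem~\ref{thm:nibble}(b) gives $\cov(C)\leq(1+o(1))q/r$. Letting $\varepsilon\to0$ proves the theorem.
\end{proof}

\section{A second obstruction and an exact family}\label{sec:examples}

The nonreflexive counterexamples in \cite[Section~4]{ADGMS26} have $\Gamma\neq G$, and no line meets them in $d$ distinct rational points. Proposition~\ref{prop:criterion} points to a second possible obstruction, namely $H_\omega\neq G_\omega$. We show that it occurs, so the types cannot be omitted from the definition of $c(C)$. The example uses a linearized polynomial of the kind studied by Abhyankar \cite{Abh94}.

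\begin{proposition}\label{prop:thirteen}
Let $q$ be a power of $3$, and let $C$ be the curve of degree $13$ parametrized by $x\mapsto[x^{13}-1:x^4:x]$. Then $G=\Gamma=\operatorname{SL}_3(3)$, so a positive proportion of the $\Fq$-lines meet $C$ in $13$ rational points when $q$ is large. Nevertheless, $c(C)=2/13$.
\end{proposition}

\begin{proof}
The parametrization is birational, because $x^3$ and $x^{12}-1/x$ determine $x$. The generic line section is $x^{13}+ax^4+bx-1=0$. Substituting $x=t^2$ and multiplying by $t$ gives
\[
t^{27}+at^9+bt^3-t=0.
\]
The roots form a three-dimensional $\bF_3$-space $R$, and $\Omega=\bP(R)$. If $\delta$ is the Moore determinant of a basis of $R$, then the coefficient of $t$ is $-\delta^2$. Hence $\delta=\pm1$, and the Galois group of this polynomial lies in $\operatorname{SL}_3(3)$. That group acts faithfully on $\bP(R)$, so $R\subset M$. Its maximal subgroups of order divisible by $13$ have order $39$, so double transitivity forces $G=\Gamma=\operatorname{SL}_3(3)$. The statement about split lines follows from Proposition~\ref{prop:count}.

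Let $\omega$ be the line spanned by $t_0\in R$, and put $x_0=t_0^2$. Then $t_0\in E_\omega$, so $H_\omega$ lies in the stabilizer $\bF_3^2\rtimes\operatorname{SL}_2(3)$ of the vector $t_0$. As a nontrivial normal subgroup of $\Gamma_\omega\cong\bF_3^2\rtimes\operatorname{GL}_2(3)$, it contains $\bF_3^2$. The map $t\mapsto u=t^3-x_0t$ identifies $R/\omega$ with the roots of
\[
u^9+(a+x_0^9)u^3+u/x_0=0.
\]
Over an algebraic closure of $\Fq(x_0)$, the nonzero roots define a connected \'etale cover of degree $8$ of the affine $a$-line. The image of $H_\omega$ in $\operatorname{SL}_2(3)$ thus has order divisible by $8$. Its order is also divisible by $3$, since the affine line has no nontrivial Galois \'etale cover of order prime to the characteristic. So $H_\omega$ is the full stabilizer of $t_0$.

There are therefore two types. The corresponding functions $n_+(g)$ and $n_-(g)$ count the eigenlines of $g$ with eigenvalue $1$ and $-1$, and $\av{n_\pm}=1/2$. If $n_-(g)=4$, then $n_+(g)\leq1$, and if $n_-(g)=1$, then $n_+(g)\leq4$. The value $n_-(g)=13$ is excluded by the determinant. Hence $n_++3n_-\leq13$, and the choice $y=(1/13,3/13)$ in \eqref{eq:dual} gives $c(C)\geq2/13$.

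Conversely, $(n_+,n_-)$ equals $(13,0)$ at the identity and $(1,4)$ at $\operatorname{diag}(1,-1,-1)$. Choose $x$ supported on these two elements so that they contribute $3/104$ and $1/8$, respectively, to $\av x$. Then $\av{xn_\pm}=1/2$ and $\av x=2/13$.
\end{proof}

We finish with reflexive curves of every degree for which B\'ezout's lower bound is attained exactly. The idea is that of Wilson's cyclotomic construction of difference families \cite{Wil72}.

\begin{proposition}\label{prop:exact}
Fix $d\geq2$, and let $C$ be the curve $yz^{d-1}=x^d$. Suppose that $p\nmid d(d-1)$, that $q\equiv1\pmod d$, and that $q$ is sufficiently large. Then $\cov(C)=\lceil|C(\Fq)|/d\rceil$.
\end{proposition}

\begin{proof}
The curve has $q+1$ rational points, so the claimed value is $(q-1)/d+1$. The slope $dx^{d-1}$ of the tangent is a separable function of $x$. Thus $C$ is reflexive, $G=\Gamma$, and $W$ is geometrically irreducible.

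Let $x_1,\dots,x_d\in M$ be the roots of $x^d-ax-b$. The cover $W$ is unramified along $b=0$. For each $i$, there is a curve over $b=0$ along which $x_i$ has a simple zero and the other roots are units. The $x_i$ are therefore independent modulo $d$-th powers in $k(W)^\times$.

Let $\gamma$ generate $\Fq^\times$. By Kummer theory, the equations $x_i=\gamma^iz_i^d$ define a geometrically irreducible cover of $W$. For large $q$, the Lang--Weil theorem gives an $\Fq$-point of this cover with all $z_i$ finite and nonzero. We obtain a line meeting $C$ in $d$ points whose $x$-coordinates represent all cosets of $(\Fq^\times)^d$.

The maps $(x,y)\mapsto(tx,t^dy)$ preserve $C$. As $t$ runs over $(\Fq^\times)^d$, the $(q-1)/d$ images of our line cover all affine points of $C(\Fq)$ with $x\neq0$. The line $x=0$ covers the two remaining points.
\end{proof}

\end{document}
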